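\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\grad}{\mathrm{grad}}

\title[Imaginary Spin$^c$-Killing spinors without completeness]{Generalized imaginary \texorpdfstring{Spin$^c$}{Spin-c}-Killing spinors without completeness}
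\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all Riemannian manifolds of dimension $n\geq3$ with a non-trivial solution of $\nabla^{g,A}_X\psi=i\mu X\cdot\psi$, where $\mu\not\equiv0$ is a real function, under no completeness, purity or topological assumption.
For spinors of type~II we give the exact list of local models: they are hyperboloids over products of Euclidean spaces and cones over Sasakian, nearly K\"ahler and nearly parallel $G_2$-manifolds, with an explicit restriction in odd dimensions.
Globally, the complement of the zeros of the Dirac current is a domain in a warped product over a possibly non-Hausdorff orbit space, after passing to a covering in type~I.
Type~II occurs exactly when $n\neq3,5$.
In the remaining dimensions, a zero of the Dirac current forces constant curvature if and only if $n\in\{7,9\}$.
These results extend, and in part correct, those of Carmona Jim\'enez.
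They rest on a bijection with parallel spinors which remains valid when $\mu$ is replaced by any symmetric endomorphism field.
\end{abstract}

\maketitle

\section{Introduction}

Many classification results for special spinor fields have two parts: a local analysis of the spinorial equation, and a global argument based on completeness.
For imaginary Killing spinors the second part discards most solutions.
It is therefore natural to ask which geometries the equation itself allows.

Let $(M^n,g)$ be a connected $\Spin^c$-Riemannian manifold with auxiliary connection $A$.
A \emph{generalized imaginary $\Spin^c$-Killing spinor} is a non-trivial solution of
\begin{equation}\label{eq:killing}
\nabla^{g,A}_X\psi=i\mu\,X\cdot\psi,\qquad X\in\mathfrak X(M),
\end{equation}
with $\mu\not\equiv0$ a real function.
Its \emph{Dirac current} $V$ is given by $g(V,X)=i\langle X\cdot\psi,\psi\rangle$.
The function $q_\psi=|\psi|^4-|V|^2$ is constant, and $\psi$ is said to be of \emph{type~I} if $q_\psi=0$ and of \emph{type~II} if $q_\psi>0$.

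Complete manifolds with such spinors were classified by Baum~\cite{Baum} and Rademacher~\cite{Rad} in the spin case, and by Gro\ss e and Nakad~\cite{GN} in the $\Spin^c$ case.
For $n\geq3$, the only complete manifold of type~II is real hyperbolic space.
Lockman~\cite{Loc} weakened the completeness assumption in type~I, and obtained type~II examples for a more general equation from spacelike hypersurfaces.
The work closest to ours is that of Carmona Jim\'enez~\cite{CJ}.
It treats both types when either $\xi=V/|V|$ or the leaves of $\mathcal D=\ker\xi^\flat$ are complete, and it also studies the zeros of $V$.
Completeness was later removed in~\cite{CGS1} for pure spinors in odd dimensions, which are always of type~I.
Low dimensions have been studied by means of spinorial forms, for $n\leq4$ in~\cite{GS1} and for $n\leq3$ with complex Killing function in~\cite{CGS2}.

Our first goal is a classification in every dimension $n\geq3$ with no additional hypothesis.
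We show that type~II spinors correspond bijectively to triples $(g_0,E,\phi)$ consisting of a metric, a vector field with $\nabla^{g_0}E=\Id$, and a parallel $\Spin^c$-spinor with zero Dirac current (Proposition~\ref{prop:umbilic}).
From this we obtain a necessary and sufficient local normal form (Theorem~\ref{thm:local}).
It shows that type~II does not occur for $n=3,5$, and that it forces $g$ to be Einstein and $A$ to be flat for $n=7,9$.
Theorem~\ref{thm:global} then describes both types globally and has a converse.
It takes the place of the global descriptions in~\cite[Thms.~4.8 and~4.10]{CJ} when neither $\xi$ nor the leaves are complete.

Our second goal is to determine exactly how rigid type~II is.
Here two statements of~\cite{CJ} have to be corrected.
According to~\cite[Thm.~4.10]{CJ}, if the leaves of $\mathcal D$ are complete, then $A$ is flat and the leaves are locally round, nearly K\"ahler of dimension $6$, or Sasaki--Einstein of dimension $4k+1$.
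Theorem~\ref{thm:leaves} gives the full list, which also contains \emph{all} Sasakian manifolds, with $A$ non-flat in general, and all nearly parallel $G_2$-manifolds.
According to~\cite[Thm.~4.13]{CJ}, a zero of $V$ forces $g$ to be locally hyperbolic.
Theorem~\ref{thm:zeros} shows that this is true for $n=7,9$, vacuous for $n=3,5$, and false in every other dimension $n\geq3$, even on $\R^n$.
It also gives hypotheses under which the conclusion holds in all dimensions.

The basic tool is Theorem~\ref{thm:boost}, which describes all type~II solutions of $\nabla^{g,A}_X\psi=iW(X)\cdot\psi$ for symmetric endomorphism fields $W$.
The idea behind it comes from Lorentzian geometry: a parallel spinor with timelike current splits off a time direction.
Ammann and Gl\"ockle~\cite[Thm.~5.4]{AG} use this idea to show that a closed spin manifold with such a solution has a metric with a parallel spinor.
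It also underlies the study of imaginary Killing spinors through Lorentzian cones~\cite{ACGL,Lei}.
We need an explicit two-way version, for arbitrary $A$ and across the zeros of $V$, and we prove it directly.
The holonomy arguments build on Wang~\cite{Wang}, B\"ar~\cite{Bar} and Moroianu~\cite{Mor}.
In type~I the reduction to parallel spinors is taken from~\cite{CJ}, and only the global statement is added here.

Section~\ref{sec:prelim} gathers what we need on parallel spinors and cones.
Section~\ref{sec:reduction} reduces the equation to parallel spinors and constructs examples.
The classification and its consequences are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected, and they are Hausdorff unless we say otherwise.
They are never tacitly assumed to be complete.
For $\Spin^c$-structures we refer to~\cite{BHMMM}.
We write $\Sigma$ for the spinor bundle, $\Omega$ for the real curvature form of $A$, and $c(X)=iX\cdot{}$.
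Thus $c(X)$ is Hermitian and
\[
c(X)c(Y)+c(Y)c(X)=2g(X,Y).
\]
The \emph{current} of any spinor $\chi$ is the vector $V_\chi$ with $g(V_\chi,X)=\langle c(X)\chi,\chi\rangle$.
We have $|V_\chi|\leq|\chi|^2$, and equality holds if and only if $c(V_\chi)\chi=|\chi|^2\chi$.
In even dimensions, chiral spinors have zero current.
In contrast,
\begin{equation}\label{eq:135}
|V_\chi|=|\chi|^2\quad\text{for every spinor $\chi$ in dimensions $1$, $3$ and $5$.}
\end{equation}
Indeed, equality holds for an eigenvector of $c(e_1)$.
The spinor module is a line in dimension $1$, and the groups $\Spin(3)=\SU(2)$ and $\Spin(5)=\Sp(2)$ act transitively on unit spinors.

If $N''$ is even-dimensional with chirality operator $\epsilon$, then the spinor bundle of $N'\times N''$ is $\Sigma N'\otimes\Sigma N''$, with
\begin{equation}\label{eq:product}
c(X'+X'')=c(X')\otimes\epsilon+1\otimes c(X'').
\end{equation}

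\subsection{Parallel spinors}

The next lemma is the local content of Moroianu's classification~\cite{Mor}.
We repeat his argument to make clear that completeness is not used.

\begin{lemma}\label{lem:moroianu}
Let $\phi\neq0$ be a parallel $\Spin^c$-spinor on a Riemannian manifold $N$.
There is a parallel distribution $K$ with a parallel orthogonal complex structure $J$ such that
\begin{equation}\label{eq:ricci}
\Ric(X)\in K,\qquad (X\lrcorner\,\Omega)^\sharp=J\,\Ric(X)\qquad\text{for all }X.
\end{equation}
In particular, $\Omega=0$ if and only if $\Ric=0$.
Locally $N=N_1\times N_2$, where $N_1$ is K\"ahler and tangent to $K$, and $N_2$ is Ricci-flat with a non-zero parallel spinor in the usual spin sense.
If $V_\phi=0$, this spinor on $N_2$ has zero current.
\end{lemma}

\begin{proof}
Let $K$ be the set of $X$ for which $c(X)\phi=ic(Y)\phi$ for some real vector $Y$.
Such a $Y=:JX$ is unique, has the same length as $X$, and satisfies $c(Y)\phi=ic(-X)\phi$.
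So $J$ is an orthogonal complex structure on $K$, and both are parallel because $\phi$ is.
The Ricci identity $\Ric(X)\cdot\phi=i(X\lrcorner\,\Omega)\cdot\phi$ gives~\eqref{eq:ricci}.
Since $\Ric$ is symmetric, it vanishes on $K^\perp$.

Let $e_1,Je_1,\dots,e_k,Je_k$ be an orthonormal basis of $K$.
Let $\Sigma'\subset\Sigma$ be the parallel subbundle annihilated by all $c(X)-ic(JX)$ with $X\in K$.
It is the joint $1$-eigenspace of the $k$ commuting involutions $ic(e_j)c(Je_j)$, so its rank is $2^{-k}\operatorname{rank}\Sigma$.
It contains $\phi$ and is preserved by $c(K^\perp)$.
Hence $\Sigma'|_{N_2}$ is a $\Spin^c$-spinor bundle of $N_2$, with parallel section $\phi|_{N_2}$.
By~\eqref{eq:ricci} applied to $N_2$, its auxiliary connection is flat, so locally it is the usual spinor bundle.
The current of $\phi|_{N_2}$ is the $K^\perp$-component of $V_\phi$.
\end{proof}

A Ricci-flat metric is real-analytic in harmonic coordinates~\cite{DK}.
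Its restricted holonomy is therefore unchanged on connected open subsets, and near each point it is a product of a flat factor and irreducible non-flat factors~\cite[Chs.~II and~IV]{KN}.
If it has a parallel spinor, so does each factor.
By Berger's list and~\cite{Wang}, the holonomy of an irreducible factor and its parallel spinors are then as follows:
\begin{itemize}
\item $\SU(m)$: they span $\Lambda^{0,0}\oplus\Lambda^{0,m}$, so both chiralities occur exactly when $m$ is odd;
\item $\Sp(m)\subset\SU(2m)$: they form a space of dimension $m+1$, of a single chirality;
\item $G_2$ or $\Spin(7)$: they form a line spanned by a real spinor, which is chiral for $\Spin(7)$.
\end{itemize}
These facts concern only the holonomy representation and do not require completeness.

\subsection{Euler fields and cones}

An \emph{Euler field} is a vector field $E$ with $\nabla E=\Id$.
The standard examples are the position field on $\R^l$ and the field $r\partial_r$ on the cone $C(S)=((0,\infty)\times S,\,dr^2+r^2h)$.

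\begin{lemma}\label{lem:euler}
Let $E$ be an Euler field on $(N,\bar g)$, with flow $\Phi$, and let $r=|E|$.
\begin{enumerate}
\item We have $\Phi_\tau^*\bar g=e^{2\tau}\bar g$. If $\Phi_{-\tau}(x)$ converges in $N$ as $\tau\to\infty$, then the curvature vanishes at $x$.
\item Near a zero of $E$, the metric is flat and $E$ is the position field. In particular, the zeros are isolated.
\item Near any other point, $N$ is an open subset of a cone and $E=r\partial_r$.
\item On a Riemannian product, $E$ is a sum of Euler fields of the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\mathcal L_E\bar g=2\bar g$ we get the formula in (1), and hence $|R|(x)=e^{-2\tau}|R|(\Phi_{-\tau}x)$.
This proves (1).
Along a geodesic $\gamma$ issuing from a zero, $E-\tau\dot\gamma(\tau)$ is parallel and vanishes at $\tau=0$.
So $E$ is the position field in normal coordinates, and (2) follows from (1).
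For (3), note that $E^\flat=r\,dr$, and that $r^{-2}(\bar g-dr^2)$ is annihilated by $E$ and invariant under $\Phi$.
For (4), the component of $E$ along one factor is parallel along the other.
\end{proof}

Following~\cite{Bar}, we call $S$ \emph{Sasakian} if $C(S)$ is K\"ahler, and \emph{Sasaki--Einstein} if $C(S)$ is also Ricci-flat.
We call $S^6$ \emph{nearly K\"ahler} if its cone has a parallel $G_2$-structure, and $S^7$ \emph{nearly parallel $G_2$} if its cone has a parallel $\Spin(7)$-structure.
Gallot's theorem~\cite[Prop.~3.1]{Gal} states that the cone over a complete simply connected manifold of dimension at least $2$ is irreducible, unless that manifold is the unit sphere.

\begin{definition}\label{def:admissible}
An \emph{admissible cone} is a product
\[
\R^l\times C(S_1)\times\dots\times C(S_j),\qquad l,j\geq0,
\]
where each $S_i$ is simply connected and is Sasakian, nearly K\"ahler or nearly parallel $G_2$.
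It is equipped with the sum $E$ of the standard Euler fields.
A \emph{core} is an admissible cone of one of the following forms, with $k\geq1$:
\begin{enumerate}[label=(\alph*)]
\item $\R^7$, or $C(S)$ with $S$ nearly K\"ahler of dimension $6$;
\item $\R\times C(S)$ with $S$ Sasaki--Einstein of dimension $4k+1$;
\item $\R^3\times C(S)$ with $S$ Sasaki--Einstein of dimension $4k-1$.
\end{enumerate}
A \emph{model cone} is an even-dimensional admissible cone, or the product of a core with an even-dimensional admissible cone.
\end{definition}

Every core is Ricci-flat and has odd dimension at least $7$.

\begin{lemma}\label{lem:models}
Every model cone carries a non-zero parallel $\Spin^c$-spinor with zero current.
\end{lemma}

\begin{proof}
Each factor of an admissible cone has a parallel $\Spin^c$-spinor; on K\"ahler factors we use the canonical $\Spin^c$-structure.
So the product has one too.
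In even dimension we take a non-zero chiral component of it, and this has zero current.
By~\eqref{eq:product}, the tensor product of a spinor with zero current and a chiral spinor has zero current.
It therefore remains to treat the cores.

In case (a) there is a real parallel spinor $\chi$.
Clifford multiplication is real and skew-symmetric in dimension $7$, so $\langle X\cdot\chi,\chi\rangle=0$.

In cases (b) and (c), let $m\geq2$ be the complex dimension of $C(S)$, and let $\chi_0\in\Lambda^{0,0}$ and $\chi_m\in\Lambda^{0,m}$ be unit parallel spinors.
Take $\chi_0+\chi_m$ in case (b).
Take $\sigma_1\otimes\chi_0+\sigma_2\otimes\chi_m$ in case (c), where $\sigma_1,\sigma_2$ is a unitary basis of the spinor module of $\R^3$.
The current has no component along $C(S)$, since Clifford multiplication changes the degree by one.
In case (b), its component along $\R$ vanishes because $\chi_0$ and $\chi_m$ have opposite chiralities.
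In case (c) they have the same chirality, and the component along $X\in\R^3$ is $\pm\operatorname{tr}c(X)=0$.
\end{proof}

\section{Reduction to parallel spinors and examples}\label{sec:reduction}

Let $W$ be a symmetric endomorphism field on $(M^n,g)$, with $n\geq2$.
We abbreviate $\nabla^g$ and $\nabla^{g,A}$ to $\nabla$ and consider the equation
\begin{equation}\label{eq:W}
\nabla_X\psi=c(WX)\psi ,
\end{equation}
which is~\eqref{eq:killing} when $W=\mu\,\Id$.
A non-trivial solution is parallel for a linear connection, so it has no zeros.
Differentiating $f=|\psi|^2$ and $V=V_\psi$ gives
\begin{equation}\label{eq:basic}
X(f)=2g(WX,V),\qquad \nabla_XV=2f\,WX .
\end{equation}
Hence $V^\flat$ is closed and $q_\psi=f^2-|V|^2\geq0$ is constant.
In type~II we always rescale $\psi$ so that $q_\psi=1$.

\subsection{Spinors of type II}

We first forget about $\psi$.
Let $V$ be any vector field such that $\theta=V^\flat$ is closed, and put
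\[
f=\sqrt{1+|V|^2},\qquad a=1+f,\qquad W=\frac{1}{2f}\nabla V,\qquad g_0=g+\theta\otimes\theta .
\]
Then~\eqref{eq:basic} holds, and $|V|^2=a(a-2)$.
Moreover $g_0(V,\cdot)=f^2\theta$ and $|\theta|_{g_0}^2=1-f^{-2}$.
Thus $(g,V)\mapsto(g_0,\theta)$ is a bijection onto the pairs formed by a metric and a closed $1$-form of length less than $1$.

The map $BY=Y+a^{-1}\theta(Y)V$ is an orientation-preserving isometry $(TM,g_0)\to(TM,g)$, and $BV=fV$.
We use it to identify the spinor bundles of the two metrics, so that $c_0(Y)=c(BY)$.
Let $\nabla^0$ denote both $\nabla^{g_0}$ and $\nabla^{g_0,A}$.
Finally, we define mutually inverse Hermitian endomorphisms of $\Sigma$ by
\[
P=\frac{a+c(V)}{\sqrt{2a}},\qquad P^{-1}=\frac{a-c(V)}{\sqrt{2a}} .
\]

\begin{lemma}\label{lem:boost}
For all $X,Y\in\mathfrak X(M)$,
\begin{gather}
\nabla^0_XY=\nabla_XY+\tfrac2f\,g(WX,Y)\,V,\label{eq:LC}\\
P^{-1}\circ\bigl(\nabla_X-c(WX)\bigr)\circ P=\nabla^0_X\quad\text{on spinors},\label{eq:gauge}\\
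P^{\pm2}=f\pm c(V),\qquad P\,c(Y)\,P=c_0(Y)+\theta(Y).\label{eq:alg}
\end{gather}
\end{lemma}

\begin{proof}
Write $w=WX$ and $p=\theta(w)$, so that $X(a)=2p$ and $\nabla_XV=2fw$.
Consider the $g$-metric connection
\[
\nabla'_XY=\nabla_XY+\tfrac2a\bigl(g(w,Y)V-\theta(Y)w\bigr).
\]
It satisfies
\[
\nabla'_X\frac Va=\frac{2f}{a}w-\frac{2p}{a^2}V+\frac{2}{a^2}\bigl(pV-|V|^2w\bigr)=\frac2a\,w .
\]
Using $X(\theta(Y))=2fg(w,Y)+\theta(\nabla_XY)$, we obtain
\[
\nabla'_X(BY)=B\nabla_XY+2g(w,Y)V=B\bigl(\nabla_XY+\tfrac2f\,g(w,Y)V\bigr).
\]
The connection $B^{-1}\nabla'B$ is $g_0$-metric, and it is torsion-free because $W$ is symmetric.
So it equals $\nabla^0$, which proves~\eqref{eq:LC}.

Now write $v=c(V)$ and $\omega=c(w)$.
Then $v^2=a(a-2)$, $v\omega+\omega v=2p$ and $v\omega v=2pv-a(a-2)\omega$.
These relations give
\begin{align*}
P^{-1}(\nabla_XP)&=\frac{(a-v)(2p+2f\omega)}{2a}-\frac pa=f\omega-\frac pa\,v-\frac{f}{2a}[v,\omega],\\
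P^{-1}\omega P&=\frac{(a-v)\,\omega\,(a+v)}{2a}=f\omega-\frac pa\,v-\frac12[v,\omega].
\end{align*}
Hence the left-hand side of~\eqref{eq:gauge} is $\nabla_X+\frac1{2a}[v,\omega]$.
The added term lies in $\mathfrak{spin}(n)$, so it does not change the auxiliary connection.
Furthermore,
\[
\bigl[\tfrac1{2a}[v,\omega],c(Y)\bigr]=\tfrac2a\bigl(g(w,Y)v-\theta(Y)\omega\bigr)=c(\nabla'_XY-\nabla_XY).
\]
So this is the spinor connection determined by $\nabla'$ and $A$, which is $\nabla^0$ under our identification.
The identities~\eqref{eq:alg} follow by expanding the products, using $v^2=a(a-2)$ and $v\,c(Y)\,v=2\theta(Y)v-a(a-2)c(Y)$.
\end{proof}

\begin{theorem}\label{thm:boost}
Fix a $\Spin^c$-structure on $M$ and an auxiliary connection $A$.
The formulas $\theta=V_\psi^\flat$, $g_0=g+\theta\otimes\theta$ and $\phi=P^{-1}\psi$ define a bijection between
\begin{enumerate}
\item triples $(g,W,\psi)$ with $W$ symmetric and $\psi$ a solution of~\eqref{eq:W} with $q_\psi=1$;
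\item triples $(g_0,\theta,\phi)$ with $\theta$ a closed $1$-form, $|\theta|_{g_0}<1$, and $\phi$ a unit $\nabla^{g_0,A}$-parallel spinor with zero current.
\end{enumerate}
The vector field $Z=V/f$ satisfies
\begin{equation}\label{eq:Z}
g_0(Z,\cdot)=f\theta,\qquad f^2=1+|Z|_{g_0}^2,\qquad \nabla^0Z=2W .
\end{equation}
Moreover, $P$ is an isomorphism from the space of $\nabla^{g_0,A}$-parallel spinors onto the space of all solutions of~\eqref{eq:W}.
\end{theorem}

\begin{proof}
Start from (1).
By~\eqref{eq:basic}, the function $f$ and the field $W$ are those attached to $(g,V)$ above.
So $\phi$ is parallel by~\eqref{eq:gauge}.
By~\eqref{eq:alg},
\[
|\phi|^2=\langle(f-c(V))\psi,\psi\rangle=f^2-|V|^2=1
\]
and
\[
\theta(Y)=\langle c(Y)P\phi,P\phi\rangle=\langle c_0(Y)\phi,\phi\rangle+\theta(Y).
\]
Thus $\phi$ has zero current.

Conversely, the pair $(g_0,\theta)$ in (2) determines $(g,V)$, and hence $W$ and $P$.
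By~\eqref{eq:gauge}, $\psi=P\phi$ solves~\eqref{eq:W}.
Since $\phi$ is a unit spinor with zero current, \eqref{eq:alg} gives $|\psi|^2=f$ and $V_\psi=V$.
So $q_\psi=1$, and the two constructions are inverse to each other.

The first two identities in~\eqref{eq:Z} follow from $g_0(V,\cdot)=f^2\theta$.
By~\eqref{eq:basic} and~\eqref{eq:LC},
\[
\nabla^0_XZ=\bigl(2WX-2f^{-2}\theta(WX)V\bigr)+2f^{-2}\theta(WX)V=2WX .
\]
The last assertion is~\eqref{eq:gauge}.
\end{proof}

\begin{remark}
On the universal cover we can write $\theta=du$, and then $g$ is the metric of the graph of $u$ in $(\R\times\widetilde M,-dx_0^2+g_0)$.
So every type~II solution of~\eqref{eq:W} comes from a spacelike hypersurface, as do the examples in~\cite{Loc}.
If $g$ is complete, then so is $g_0\geq g$.
By~\cite{Mor}, $(\widetilde M,g_0)$ is then the product of a K\"ahler manifold and a spin manifold with a parallel spinor.
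\end{remark}

We now return to $W=\mu\,\Id$.
The constancy of $\mu$ in the next statement is known from~\cite[Prop.~4.5]{GN} and~\cite[Lem.~4.5]{CJ}; we give a short proof that does not single out the zeros of $V$.

\begin{proposition}\label{prop:umbilic}
Let $n\geq3$.
The Killing function of a type~II solution of~\eqref{eq:killing} is constant.
For each constant $\mu\neq0$, the pairs $(g,\psi)$ solving~\eqref{eq:killing} with $q_\psi=1$ correspond bijectively to the triples $(g_0,E,\phi)$, where $E$ is an Euler field of $g_0$ and $\phi$ is a unit $\nabla^{g_0,A}$-parallel spinor with zero current.
With $r=|E|_{g_0}$ and $f=\sqrt{1+4\mu^2r^2}$, the correspondence is
\begin{equation}\label{eq:dictionary}
g=g_0-\Bigl(\frac{df}{2\mu}\Bigr)^2,\qquad \psi=\frac{1+f+2\mu\,c_0(E)}{\sqrt{2(1+f)}}\,\phi,\qquad V=2\mu fE .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:Z} we have $\nabla^0Z=2\mu\,\Id$.
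Hence, up to the sign convention for the curvature, $R^0(X,Y)Z=2(X(\mu)Y-Y(\mu)X)$.
By the pair symmetry of $R^0$, the $2$-form $R^0(Z,U)$ is $\pm2\,d\mu\wedge U^\flat$ for every vector $U$.
The spinor curvature annihilates $\phi$, and its auxiliary part acts by scalars.
So $\phi$ is an eigenvector of Clifford multiplication by each $d\mu\wedge U^\flat$.

Suppose that $d\mu\neq0$ at some point.
Choose $g_0$-orthonormal vectors $e_1,e_2,e_3$ there, with $e_1$ proportional to the gradient of $\mu$.
Then $\phi$ is a common eigenvector of $c_0(e_1)c_0(e_2)$ and $c_0(e_1)c_0(e_3)$.
This is impossible, because these operators are invertible and anticommute.
Therefore $\mu$ is constant, and $E=Z/2\mu$ is an Euler field.
The formulas~\eqref{eq:dictionary} follow from $df=2\mu\theta$ and $c(V)=c_0(Z)$.

Conversely, given $(g_0,E,\phi)$, put $\theta=df/2\mu=2\mu f^{-1}g_0(E,\cdot)$.
This form is closed, and $|\theta|^2_{g_0}=1-f^{-2}<1$.
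The field $Z$ of Theorem~\ref{thm:boost} is $2\mu E$, so $W=\mu\,\Id$.
\end{proof}

By~\eqref{eq:dictionary}, $(M,g)$ is isometric to the \emph{hyperboloid} over $(M,g_0,E)$, which we define as
\[
H_\mu(M,g_0,E)=\Bigl\{(x_0,y):\ x_0>0,\ x_0^2-|E_y|^2_{g_0}=\tfrac1{4\mu^2}\Bigr\}\subset\bigl(\R\times M,\,-dx_0^2+g_0\bigr).
\]
Where $E\neq0$, we write locally $g_0=dr^2+r^2h$ and $r=\sinh(2\mu t)/2\mu$ with $t>0$.
Then
\begin{equation}\label{eq:warped}
g=dt^2+\frac{\sinh^2(2\mu t)}{4\mu^2}\,h,\qquad \xi=\pm\partial_t .
\end{equation}
The curvature formulas for warped products, applied to $g_0$ and to $g$, give the following equivalences for $n\geq3$:
\begin{equation}\label{eq:curv}
\begin{aligned}
g_0\text{ is flat}&\iff h\text{ has curvature }1\iff g\text{ has constant curvature }{-4\mu^2},\\
g_0\text{ is Ricci-flat}&\iff \Ric^h=(n-2)h\iff g\text{ is Einstein}.
\end{aligned}
\end{equation}
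By continuity, the equivalences between the conditions on $g_0$ and on $g$ hold across the zeros of $E$.

\subsection{Spinors of type I}

The corresponding reduction in type~I is conformal.
It is essentially contained in~\cite[Props.~4.1, 4.2 and Thm.~5.1]{CJ}, and we recall it in the form that we need.

\begin{proposition}\label{prop:typeI}
The pairs $(g,\psi)$ with $\psi$ a type~I solution of~\eqref{eq:killing} correspond bijectively to the triples $(g_1,\phi,u)$ with the following properties: $\phi$ is a unit $\nabla^{g_1,A}$-parallel spinor whose current $Y$ has unit length, and $u$ is a non-constant positive function with $du\wedge g_1(Y,\cdot)=0$.
The correspondence is
\[
g=u^2g_1,\qquad \psi=\sqrt u\,\phi,\qquad V=Y,\qquad \mu=\frac{Y(u)}{2u^2}.
\]
\end{proposition}

\begin{proof}
For $g=u^2g_1$ we have $c=u\,c_1$.
The formula for a conformal change~\cite[Prop.~2.33]{BHMMM} reads
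\[
\nabla^{g,A}_X(\sqrt u\,\phi)=\sqrt u\,\bigl(\nabla^{g_1,A}_X\phi+\tfrac12c_1(X)c_1(\grad_{g_1}\log u)\phi\bigr).
\]
Suppose that $c_1(Y)\phi=\phi$ and $\grad_{g_1}\log u=2\mu u\,Y$.
Then the last term contributes $\mu\,c(X)\sqrt u\,\phi$, so~\eqref{eq:killing} holds if and only if $\phi$ is parallel.
Both suppositions hold for a triple as in the statement.
For a type~I solution they hold with $u=|\psi|^2$ and $Y=V$, by $c(V)\psi=u\psi$ and~\eqref{eq:basic}.
Finally, the $g$-current of $\sqrt u\,\phi$ equals the $g_1$-current of $\phi$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:cones}
Let $(F^{n-1},h)$ be Sasakian with $n\geq4$, or nearly parallel $G_2$.
Then $C(F)$ is even-dimensional and has a chiral parallel $\Spin^c$-spinor.
By Proposition~\ref{prop:umbilic}, the metric~\eqref{eq:warped} on $(0,\infty)\times F$ carries a type~II spinor, and its leaves are complete if $F$ is.
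If $F$ is a non-Einstein Sasakian manifold, such as a Berger sphere, then $A$ is not flat by Lemma~\ref{lem:moroianu}.
In the spin case, warped products of this kind go back to~\cite[pp.~160--161]{BFGK}.
\end{example}

In the next example the Dirac current vanishes at a point, but the metric is not Einstein.
We deform the flat K\"ahler cone along some rays, and we cut those rays off from the vertex.

\begin{example}\label{ex:counter}
Let $m\geq2$, and let $\beta\not\equiv0$ be a smooth real function on $\C P^{m-1}$ whose support $\Lambda$ is a proper subset.
On $\C^m\smallsetminus\{0\}$ put
\[
\rho=|z|^2\bigl(1+\varepsilon\beta([z])\bigr),\qquad k_\varepsilon=\operatorname{Re}\sum\rho_{j\bar l}\,dz_j\otimes d\bar z_l .
\]
The coefficients $\rho_{j\bar l}$ are homogeneous of degree $0$.
So $k_\varepsilon$ is a K\"ahler metric for small $\varepsilon$, and the position field $E$ satisfies $\mathcal L_Ek_\varepsilon=2k_\varepsilon$.
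From $\sum z_j\rho_j=\rho$ we get $k_\varepsilon(E,\cdot)=\frac12d\rho$, which is closed.
Hence $E$ is an Euler field.

We claim that $k_\varepsilon$ is not Ricci-flat for small $\varepsilon\neq0$.
The function $G_\varepsilon=\log\det(\rho_{j\bar l})$ satisfies $G_0=0$ and $\partial_\varepsilon G_\varepsilon|_{\varepsilon=0}=\frac14\Delta(|z|^2\beta)$.
Since $|z|^2\beta$ vanishes on an open set but not identically, it is not harmonic.
So $G_\varepsilon\not\equiv0$ for small $\varepsilon\neq0$.
But $G_\varepsilon$ also vanishes on an open set, so it is not pluriharmonic.
This proves the claim.
We fix such an $\varepsilon$.
By homogeneity, the Ricci tensor of $k_\varepsilon$ is non-zero at some point with $|z|>1$.

Now let
\[
N=\C^m\smallsetminus\{z:\ |z|=1,\ [z]\in\Lambda\}.
\]
This manifold is connected, and it is covered by the open sets $\{|z|<1\}$, $\{|z|>1\}$ and $\{z\neq0:[z]\notin\Lambda\}$.
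We equip the first with the Euclidean metric $k_0$, and the other two with $k_\varepsilon$.
The first two sets are disjoint, and $k_\varepsilon=k_0$ on the third.
So we obtain a smooth K\"ahler metric on $N$ which is not Ricci-flat and has an Euler field vanishing at $0$.

Put $M=N$ if $n=2m\geq4$, and $M=N\times\R^7$ if $n=2m+7\geq11$.
The canonical parallel spinor of $N$ is chiral; in the second case we tensor it with a constant real spinor on $\R^7$.
In both cases we get a parallel spinor with zero current.
By Proposition~\ref{prop:umbilic}, for each $\mu\neq0$ the manifold $M$ carries a metric $g$ and a type~II solution of~\eqref{eq:killing} whose Dirac current vanishes at the origin.
By~\eqref{eq:curv} and Lemma~\ref{lem:moroianu}, $g$ is not Einstein and $A$ is not flat.
Any two points of a connected manifold lie in an open subset diffeomorphic to $\R^n$.
Restricting to such a subset, we obtain an example with the same properties on $\R^n$.
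\end{example}

\section{Classification of generalized imaginary \texorpdfstring{Spin$^c$}{Spin-c}-Killing spinors}\label{sec:main}

We begin with the local models and then pass to the global structure away from the zeros of $V$.
After that we specialize to complete leaves, and we end with the zeros.
The standing hypothesis is the following.
\begin{enumerate}[label=\textup{(H)},ref=H]
\item\label{H} $(M,g)$ is a connected $\Spin^c$-Riemannian manifold of dimension $n\geq3$, and $\psi$ is a non-trivial solution of~\eqref{eq:killing} with $\mu\not\equiv0$.
\end{enumerate}
We write $M^\circ=\{V\neq0\}$.
In type~II, $(g_0,E,\phi)$ denotes the triple of Proposition~\ref{prop:umbilic}.
By Lemma~\ref{lem:euler}, the set $M\smallsetminus M^\circ$ is then discrete, so $M^\circ$ is connected.

\subsection{The local models of type II}

\begin{theorem}\label{thm:local}
Under hypothesis~\eqref{H}, let $\psi$ be of type~II.
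Then $\mu$ is constant, and every point of $M$ has a neighborhood isometric to an open subset of the hyperboloid $H_\mu(C)$ over an $n$-dimensional model cone $C$.
Conversely, for every constant $\mu\neq0$ and every model cone $C$ of dimension at least $3$, the hyperboloid $H_\mu(C)$ carries a type~II solution of~\eqref{eq:killing}.
\end{theorem}

\begin{proof}
The converse follows from Lemma~\ref{lem:models} and Proposition~\ref{prop:umbilic}.
For the direct statement we must show that $(M,g_0,E)$ is a model cone near a given point $x$.
By Lemma~\ref{lem:moroianu} and the discussion after it, a neighborhood of $x$ is a product
\[
N_1\times N_2,\qquad N_2=U\times Y_1\times\dots\times Y_j .
\]
Here $N_1$ is K\"ahler, $U\subset\R^l$ is open, and each $Y_i$ has holonomy $\SU(m)$, $\Sp(m)$, $G_2$ or $\Spin(7)$.
Moreover, $N_2$ has a parallel spinor $\chi\neq0$ with zero current.

By Lemma~\ref{lem:euler}, each factor has an Euler field.
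On $U$ it is the position field, after a translation.
On $Y_i$ it has no zeros, since $Y_i$ is analytic and not flat.
After shrinking, $Y_i$ is therefore an open subset of a cone over a ball which is Sasaki--Einstein, nearly K\"ahler or nearly parallel $G_2$.
In the same way, $N_1$ is near $x$ either Euclidean or a cone over a Sasakian ball.
So the product is an open subset of an admissible cone.
This completes the proof when $n$ is even.

Let $n$ be odd, so that $\dim N_2$ is odd.
It suffices to find a core among the factors, because the remaining factors then form an even-dimensional admissible cone.
If some $Y_i$ has holonomy $G_2$, it is a core of type~(a).
Otherwise $Y=Y_1\times\dots\times Y_j$ is even-dimensional and $l$ is odd.
If $l\geq7$, there is again a core of type~(a).
If some $Y_i$ has holonomy $\SU(m)$ with $m$ odd, there is a core of type~(b).

In the remaining case $l\in\{1,3,5\}$, and all parallel spinors of $Y$ have the same chirality.
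Let $\mathcal P$ be the space they form, with $\mathcal P=\C$ if $j=0$.
Then $\chi\in\Sigma_l\otimes\mathcal P$, where $\Sigma_l$ is the spinor module of $\R^l$.
By~\eqref{eq:product}, a vector $X\in\R^l$ acts on this space as $\pm c(X)\otimes1$.
If $l=1$ or $\dim\mathcal P=1$, then $\chi$ is a decomposable tensor.
By~\eqref{eq:135}, the $\R^l$-component of its current would then have length $|\chi|^2\neq0$, a contradiction.
Hence $l\geq3$ and $\dim\mathcal P\geq2$.
So some $Y_i$ has holonomy $\Sp(m)$, or $\SU(m)$ with $m$ even, and this gives a core of type~(c).
\end{proof}

\begin{corollary}\label{cor:dim}
Type~II solutions of~\eqref{eq:killing} exist in dimension $n\geq3$ if and only if $n\notin\{3,5\}$.
For $n\in\{7,9\}$, the metric is always Einstein and $A$ is always flat.
For even $n\geq4$ and for odd $n\geq11$, there are solutions for which both properties fail.
\end{corollary}

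\begin{proof}
Model cones exist in every even dimension, and in odd dimension $n$ exactly when $n\geq7$.
For $n\in\{7,9\}$, a model cone is the product of a core with an admissible cone of dimension at most $2$, and the latter is flat.
So $g_0$ is Ricci-flat, and we apply~\eqref{eq:curv} and Lemma~\ref{lem:moroianu}.
The last assertion is Example~\ref{ex:counter}.
\end{proof}

\subsection{Where the Dirac current does not vanish}

Without completeness, the fiber of the warped product need not be a leaf of $\mathcal D$.
Its role is played by the space of orbits of $V$, which may fail to be Hausdorff.
Let $F$ be a possibly non-Hausdorff manifold and $I$ an open interval.
A \emph{domain over $F$} is a connected Hausdorff open subset of $I\times F$ that meets every line $I\times\{x\}$ in a non-empty interval.

\begin{lemma}\label{lem:orbits}
Let $(N,\bar g)$ carry a parallel $\Spin^c$-spinor $\phi\neq0$.
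Let $\kappa\in\{0,1\}$, and let $Y$ be a vector field and $s$ a function such that
\[
\nabla Y=\kappa\,\Id,\qquad |Y|=e^{\kappa s},\qquad Y^\flat=e^{2\kappa s}ds .
\]
Then the orbit space $\pi\colon N\to F$ of $Y$ is a possibly non-Hausdorff Riemannian manifold $(F,h)$.
The map $(s,\pi)$ is an isometry onto a domain over $F$ in $(\R\times F,\,e^{2\kappa s}(ds^2+h))$, and it sends $Y$ to $\partial_s$.
The $\Spin^c$-structure, the auxiliary connection and the parallel spinor $\phi$ extend to all of $\R\times F$.
\end{lemma}

\begin{proof}
Since $Y(s)=1$, each orbit is mapped by $s$ diffeomorphically onto an interval.
Hence the restriction of $\pi$ to a level set of $s$ is injective, and it is open by the flow-box theorem.
These restrictions define an atlas on $F$ whose transition maps are given by the flow of $Y$.
In this atlas, $(s,\pi)$ is an injective local diffeomorphism onto a domain over $F$.
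The tensor $e^{-2\kappa s}\bar g-ds^2$ has kernel $\R Y$, is positive definite on the level sets, and has zero Lie derivative along $Y$.
So it is the pull-back of a metric $h$ on $F$.

From $\nabla Y=\kappa\,\Id$ we get $R(\cdot,\cdot)Y=0$, and hence $R(Y,\cdot)=0$.
Then $Y\lrcorner\,\Omega=0$ by~\eqref{eq:ricci}.
Thus $Y$ annihilates the curvature of the principal $\Spin^c$-bundle, and the horizontal lift of its flow preserves the connection.
Since the orbits are intervals, parallel transport along them identifies this bundle, its connection and $\phi$ with pull-backs of objects on $F$.
The same argument applies to the orthonormal frame bundles of $N$ and of $\R\times F$ with their Levi-Civita connections.
These two bundles descend to the same bundle on $F$, because $N$ meets every line in a non-empty interval.
Pulling everything back from $F$ to $\R\times F$ gives the required extension.
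\end{proof}

\begin{theorem}\label{thm:global}
Under hypothesis~\eqref{H}, there is a connected, possibly non-Hausdorff Riemannian manifold $(F^{n-1},h)$ with the following properties.
\begin{enumerate}
\item Let $\psi$ be of type~I, and let $\widehat M\to M$ be a connected covering on which the closed form $|V|^{-2}V^\flat$ is exact.
Then $\widehat M$ is isometric to a domain over $F$ in $\R\times F$, with the metric
\[
u^2(ds^2+h).
\]
Here $u$ is a non-constant positive function on the domain with $du\wedge ds=0$, and $\mu=\partial_su/2u^2$.
The cylinder $(\R\times F,ds^2+h)$ carries a unit parallel $\Spin^c$-spinor with current $\partial_s$.
\item Let $\psi$ be of type~II.
Then $\mu$ is constant, $M\smallsetminus M^\circ$ is discrete, and $M^\circ$ is isometric to a domain over $F$ in
\[
\Bigl((0,\infty)\times F,\ dt^2+\frac{\sinh^2(2\mu t)}{4\mu^2}\,h\Bigr).
\]
The cone $C(F)$ carries a unit parallel $\Spin^c$-spinor with zero current.
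\end{enumerate}
Conversely, every domain as in \textup{(1)} or \textup{(2)} carries a solution of~\eqref{eq:killing} of the corresponding type.
\end{theorem}

\begin{proof}
In type~I we use Proposition~\ref{prop:typeI}.
The field $V$ is $g_1$-parallel of unit length, and $g_1(V,\cdot)=|V|_g^{-2}V^\flat$.
On $\widehat M$ we write this form as $ds$ and apply Lemma~\ref{lem:orbits} to $g_1$, with $\kappa=0$ and $Y=V$.

In type~II we apply Lemma~\ref{lem:orbits} to $(M^\circ,g_0)$, with $\kappa=1$, $Y=E$ and $s=\log r$.
Then $(M^\circ,g_0)$ is a domain in $C(F)$, and $g$ is given by~\eqref{eq:warped}.

In both cases the current of the extended spinor is parallel, so it is determined by its values on the domain.
The converse follows from Propositions~\ref{prop:typeI} and~\ref{prop:umbilic}.
\end{proof}

\begin{remark}
Non-Hausdorff fibers do occur.
In Example~\ref{ex:counter}, a ray over a boundary point of $\Lambda$ is cut into two orbits that cannot be separated.
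In type~II, the field $\xi$ is never complete, since $t>0$.
If $\partial_t$ is complete in positive time, however, then $F$ is Hausdorff.
Indeed, any two orbits then meet a common level set of $t$, and this level set is a Hausdorff open subset of $F$.
\end{remark}

\subsection{When the leaves are complete}

We now recover the setting of~\cite[Thm.~4.10]{CJ}.
The product decomposition below is of the kind established in~\cite{PR}; we include a direct proof.

\begin{theorem}\label{thm:leaves}
Under hypothesis~\eqref{H}, let $\psi$ be of type~II, and assume that the leaves of $\mathcal D$ in $M^\circ$ are complete.
Then $M^\circ$ is isometric to $I\times F$ with the metric~\eqref{eq:warped}, where $I\subset(0,\infty)$ is an open interval and $(F,h)$ is a complete connected Hausdorff manifold.
Exactly one of the following holds.
\begin{enumerate}
\item The connection $A$ is not flat, $n$ is even, and $F$ is a non-Einstein Sasakian manifold.
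\item The connection $A$ is flat, and the universal cover of $F$ is the unit sphere with $n\neq3,5$, a Sasaki--Einstein manifold, a nearly K\"ahler $6$-manifold, or a nearly parallel $G_2$-manifold.
\end{enumerate}
Conversely, every open interval $I\subset(0,\infty)$ and every complete simply connected $F$ of dimension at least $3$ in this list occur, for every constant $\mu\neq0$.
\end{theorem}

\begin{proof}
The leaves are the connected components of the level sets of $r$ in $M^\circ$, and $g=g_0$ on them.
Let $\Phi$ be the flow of $E$.
Fix a leaf $L$ and $\tau\in\R$, and let $L_\tau\subset L$ be the open set on which $\Phi_\tau$ is defined.
We claim that $L_\tau$ is empty or equal to $L$.

Otherwise there is a smooth path $\gamma\colon[0,1]\to L$ with $\gamma([0,1))\subset L_\tau$ and $\gamma(1)\notin L_\tau$.
For each $\sigma$ between $0$ and $\tau$, the curve $\Phi_\sigma\circ\gamma|_{[0,1)}$ lies in a single leaf and has speed $e^\sigma|\dot\gamma|$.
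By completeness it has an endpoint $\delta(\sigma)$ in that leaf, and
\[
d_{g_0}\bigl(\Phi_\sigma\gamma(b),\delta(\sigma)\bigr)\leq e^{|\tau|}\operatorname{length}(\gamma|_{[b,1]}),\qquad 0\leq b<1.
\]
So $\delta$ is a uniform limit of integral curves of $E$, and hence is itself an integral curve.
It starts at $\gamma(1)$, which contradicts $\gamma(1)\notin L_\tau$.

Thus all orbits through $L$ have the same interval of definition, and their union is an open set diffeomorphic to the product of this interval with $L$.
Each $\Phi_\tau(L)$ is a complete open subset of a leaf, so it is a whole leaf.
Therefore the open sets obtained from two different leaves are equal or disjoint.
Since $M^\circ$ is connected, we get $M^\circ=I\times F$ with $F$ homothetic to $L$.

By Theorem~\ref{thm:global}, $C(F)$ has a parallel $\Spin^c$-spinor.
Suppose that $A$ is not flat.
Then $C(F)$ is not Ricci-flat, and $K\neq0$ by Lemma~\ref{lem:moroianu}.
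By Gallot's theorem, $K$ is the whole tangent bundle.
So $C(F)$ is K\"ahler, and (1) holds.

Suppose that $A$ is flat.
Then the cone over the universal cover of $F$ has a parallel spinor in the usual sense.
By Gallot's theorem, either this universal cover is the unit sphere, or its cone has holonomy $\SU(m)$, $\Sp(m)$, $G_2$ or $\Spin(7)$.
Together with Corollary~\ref{cor:dim}, this gives (2).

For the converse, each cone $C(F)$ in question is an open subset of a model cone.
So Lemma~\ref{lem:models} and Proposition~\ref{prop:umbilic} apply.
\end{proof}

\begin{remark}
In~\cite[Thm.~4.10]{CJ}, the additional cases are excluded by means of two real Killing spinors on a leaf with opposite Killing numbers.
For even $n$, however, the restriction of $\Sigma$ to a leaf is the sum of its two inequivalent Clifford modules.
Clifford multiplication by $\xi$ exchanges these modules and reverses the sign of the Killing number.
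The two spinors may therefore be two copies of a single one, as happens in Example~\ref{ex:cones}.
\end{remark}

\subsection{When the Dirac current vanishes}

A zero of $V$ can occur only in type~II.
The metric is hyperbolic near such a zero, as observed in~\cite{CJ}.
Extending this to all of $M$ requires some form of unique continuation, and the equation does not always provide it.

\begin{theorem}\label{thm:zeros}
Under hypothesis~\eqref{H}, suppose that $V(p)=0$.
Then $n\notin\{3,5\}$, $\mu$ is constant, and $g$ has constant curvature $-4\mu^2$ near $p$.
It has constant curvature $-4\mu^2$ on all of $M$ in each of the following cases:
\begin{enumerate}
\item $A$ is flat;
\item $n\in\{7,9\}$;
\item the field $E=V/(2\mu|\psi|^2)$ is complete in negative time;
\item the leaves of $\mathcal D$ in $M^\circ$ are complete. In this case $M$ is hyperbolic space or an open geodesic ball in it.
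\end{enumerate}
On the other hand, for every even $n\geq4$ and every odd $n\geq11$, there is a non-Einstein metric on $\R^n$ carrying a solution of~\eqref{eq:killing} whose Dirac current has a zero.
\end{theorem}

\begin{proof}
Since $\psi$ has no zeros, $q_\psi=|\psi(p)|^4>0$.
The first assertion follows from Corollary~\ref{cor:dim}, Proposition~\ref{prop:umbilic}, Lemma~\ref{lem:euler}(2) and~\eqref{eq:curv}.
By~\eqref{eq:curv}, it remains to prove that $g_0$ is flat everywhere in each of the four cases.

In case (1), $g_0$ is Ricci-flat by Lemma~\ref{lem:moroianu}, and hence real-analytic.
It is flat near $p$, so it is flat.
Case (2) reduces to (1) by Corollary~\ref{cor:dim}.

In case (3), for $\tau\geq0$ the map $\Phi_{-\tau}$ is defined on all of $M$, fixes $p$, and multiplies $g_0$-lengths by $e^{-\tau}$.
Hence $\Phi_{-\tau}(x)\to p$ for every $x\in M$, and Lemma~\ref{lem:euler}(1) applies.

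In case (4), Theorem~\ref{thm:leaves} gives $M^\circ=I\times F$, so the level sets of $r$ in $M^\circ$ are connected.
For small $\varepsilon$, the $g_0$-sphere of radius $\varepsilon$ about a zero of $V$ is a component of $\{r=\varepsilon\}$.
Therefore $p$ is the only zero, $F$ is the unit sphere, and $I=(0,b)$ for some $b\in(0,\infty]$.
So $(M,g_0)$ is $\R^n$ or a Euclidean ball centered at $p$, and $(M,g)$ is as stated.

The last assertion is Example~\ref{ex:counter}.
\end{proof}

\end{document}
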